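\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem*{assumptionF}{F}
\newtheorem*{assumptionG}{G1}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\Lt}{\mathrm{L}^2}
\newcommand{\Hone}{\mathrm{H}^1}
\newcommand{\Vdot}{\dot V}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Optimal scaling of the Random Walk Metropolis algorithm:\\
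a short proof under finite Fisher information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Durmus, Le Corff, Moulines and Roberts proved that the rescaled random walk Metropolis chain converges to a Langevin diffusion for product targets which are differentiable in $\mathrm{L}^p$ mean, on the line or on an interval. We give a short proof that covers both cases at once. The acceptance ratio is compared, in Hellinger distance, with the likelihood ratio of a Gaussian shift, and Bessel's inequality turns this comparison into a formula for the drift. The log-ratio is never expanded and no central limit theorem is used. The argument only requires the square root of the density to lie in the Sobolev space $\Hone(\R)$, which is weaker than the original assumptions.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Scaling analysis describes a Markov chain Monte Carlo algorithm by its limit as the dimension $d$ grows. In the basic model, $\pi$ is a probability density on $\R$ and the target is $\pi^d(x)=\prod_{i=1}^d\pi(x_i)$. Fix $\ell>0$ and put $\varepsilon=\ell d^{-1/2}$. The Random Walk Metropolis (RWM) chain is
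\begin{equation}
\label{eq:chain}
X^d_{k+1}=X^d_k+\varepsilon Z^d_{k+1}\1_{\A^d_{k+1}}\,,\qquad
\A^d_{k+1}=\left\{U_{k+1}\le \pi^d(X^d_k+\varepsilon Z^d_{k+1})/\pi^d(X^d_k)\right\},
\end{equation}
where $X^d_0$ has density $\pi^d$, the $Z^d_k$ are standard Gaussian vectors of $\R^d$, the $U_k$ are uniform on $[0,1]$, and all these variables are independent. By reversibility, every $X^d_k$ has density $\pi^d$. Let $Y^d$ be the first coordinate, accelerated and interpolated:
\[
Y^d_t=X^d_{\floor{dt},1}+(dt-\floor{dt})\left(X^d_{\floor{dt}+1,1}-X^d_{\floor{dt},1}\right),\qquad t\ge0\,.
\]

For a smooth density $\pi\propto\rme^{-V}$ with $V'=\Vdot$, it was shown in \cite{RGG} that this coordinate converges weakly to the solution of
\begin{equation}
\label{eq:langevin}
\rmd Y_t=\sqrt{h(\ell)}\,\rmd B_t-\tfrac12h(\ell)\Vdot(Y_t)\,\rmd t\,,\qquad Y_0\sim\pi\,.
\end{equation}
Here $B$ is a standard Brownian motion and, with $\Phi$ the standard normal distribution function,
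\[
h(\ell)=\ell^2a(\ell)\,,\qquad a(\ell)=2\Phi\big(-\ell\sqrt I/2\big)\,,\qquad I=\int_\R\Vdot(x)^2\pi(x)\,\rmd x\,.
\]
The number $a(\ell)$ is the limiting acceptance rate, and it equals $0.234$ when the speed $h(\ell)$ is largest.

In \cite{DLMR}, smoothness is replaced by differentiability in $\mathrm L^p$ mean, which allows for the Laplace density and for densities supported on an interval. That proof expands the logarithm of the acceptance ratio and controls the drift with the Berry--Esseen theorem and Gaussian formulas from \cite{JLM}. It obtains tightness by a case analysis of fourth-order products, identifies the limit through a martingale problem, and is then carried out a second time for intervals. The Dirichlet form method of \cite{ZKB} treats all coordinates simultaneously. It gives convergence of semigroups under a H\"older-type condition on $\Vdot$, and convergence of paths under a Lipschitz condition, so it does not cover the targets of \cite{DLMR}. The symmetry of the Metropolis--Hastings formula leads to short and general derivations of the limiting acceptance rate \cite{VK,DSZ}. The scaling results of these two papers concern the acceptance rate and the squared jump distance rather than paths.

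The purpose of this note is to prove the diffusion limits of \cite[Theorems 3 and 5]{DLMR} by one short argument. It rests on two observations.
\begin{enumerate}[label=(\roman*)]
\item For $X\sim\pi$ and $Z$ standard Gaussian, shifting $X$ by $\varepsilon Z$ and shifting $Z$ by $\varepsilon\Vdot(X)$ perturb the law of $(X,Z)$ in the same way to first order. Hence the acceptance probability is within $o(1)$ in $\Lt$ of an explicit Gaussian one.
\item The drift is $\ell\sqrt d$ times the correlation of the acceptance probability with one noise coordinate, so an error $o(1)$ seems too large. But the $d$ noise coordinates are orthonormal and play symmetric roles, and Bessel's inequality recovers exactly the factor $\sqrt d$.
\end{enumerate}
The idea of using differentiability in quadratic mean for this problem is due to \cite{DLMR}. Comparing product models with Gaussian shifts, and tensorising the Hellinger distance, are standard in Le Cam's theory \cite{LeCam}. The splitting of the chain into a drift and a martingale follows \cite{MPS}. I have not seen the comparison (i) or the use of Bessel's inequality in (ii) in the literature on optimal scaling. No result on optimal scaling is used in the proofs.

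Section~\ref{sec:F} states the diffusion limit for densities with finite Fisher information, together with the steps that lead to it. Section~\ref{sec:G} shows that the densities of \cite{DLMR} belong to this class and deduces the theorems of that paper. Sections~\ref{sec:proofsF} and~\ref{sec:proofsG} contain the proofs.

\section{Target density with finite Fisher information}
\label{sec:F}

We write $\norm{\cdot}_p$ for the $\mathrm L^p$ norm of a random variable, $\norm{\cdot}_{\pi,p}$ for the norm of $\mathrm L^p(\pi)$, and $\norm{\cdot}_{\Lt}$ for the $\Lt$ norm with respect to Lebesgue measure. The space $\Hone(\R)$ consists of the functions in $\Lt$ whose weak derivative is in $\Lt$. The density $\pi$ is allowed to vanish.

\begin{assumptionF}
The function $\xi=\sqrt\pi$ belongs to $\Hone(\R)$, and $\Vdot:\R\to\R$ is a Borel function such that $\xi'=-\Vdot\xi/2$ almost everywhere.
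\end{assumptionF}

Under \textbf F, $I=4\norm{\xi'}^2_{\Lt}$ is finite, and it is positive because $\xi$ is not constant. A weak solution of \eqref{eq:langevin} is understood to satisfy $\int_0^t|\Vdot(Y_u)|\,\rmd u<\infty$ almost surely for all $t$. Uniqueness means uniqueness in law.

We first study a single step. Let $X\sim\pi^d$ and let $Z$ be an independent standard Gaussian vector of $\R^d$, whose density is denoted by $\varphi_d$. Set
\[
\alpha^d=1\wedge\frac{\pi^d(X+\varepsilon Z)}{\pi^d(X)}\,,\qquad
\ta^d=1\wedge\frac{\varphi_d(Z+m)}{\varphi_d(Z)}\,,\qquad
m=\varepsilon\big(\Vdot(X_1),\dots,\Vdot(X_d)\big)\,.
\]

\begin{proposition}
\label{prop:ratio}
Under \textbf F, $\lim_{d\to\infty}\Vert\alpha^d-\ta^d\Vert_2=0$.
\end{proposition}
\begin{proof}
See Section~\ref{proof:ratio}.
\end{proof}

Given the whole current state, the first two moments of the next increment of the first coordinate, multiplied by $d$, are
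\[
b_d(X)=\ell\sqrt d\;\E[Z_1\alpha^d\mid X]\,,\qquad v_d(X)=\ell^2\,\E[Z_1^2\alpha^d\mid X]\,.
\]

\begin{proposition}
\label{prop:moments}
Under \textbf F, as $d\to\infty$,
\[
\PP[\A^d_1]\to a(\ell)\,,\qquad
\big\Vert b_d(X)+\tfrac12h(\ell)\Vdot(X_1)\big\Vert_2\to0\,,\qquad
\norm{v_d(X)-h(\ell)}_2\to0\,.
\]
\end{proposition}
\begin{proof}
See Section~\ref{proof:moments}.
\end{proof}

Let $\F^d_k$ be generated by $X^d_0$ and $(Z^d_j,U_j)_{j\le k}$. The variables
\[
D^d_k=X^d_{k,1}-X^d_{k-1,1}-b_d(X^d_{k-1})/d\,,\qquad k\ge1\,,
\]
are martingale differences for this filtration. Let $M^d$ be the linear interpolation of the values $M^d_{k/d}=D^d_1+\dots+D^d_k$, with $M_0^d=0$. Then
\begin{equation}
\label{eq:decomp}
Y^d_t=Y^d_0+K^d_t+M^d_t\,,\qquad K^d_t=\int_0^tb_d(X^d_{\floor{du}})\,\rmd u\,.
\end{equation}
The space $\mathbf W=C(\R_+,\R)$ carries the topology of locally uniform convergence.

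\begin{proposition}
\label{prop:limit}
Under \textbf F, the sequence $(Y^d,K^d,M^d)_{d\ge1}$ is tight in $\mathbf W^3$. If $(Y,K,M)$ is a limit point in law, then $Y$ is a weak solution of \eqref{eq:langevin}, driven by $B=M/\sqrt{h(\ell)}$.
\end{proposition}
\begin{proof}
See Section~\ref{proof:limit}.
\end{proof}

\begin{theorem}
\label{theo:F}
Suppose that \textbf F holds and that \eqref{eq:langevin} has a unique weak solution $Y$. Then $Y^d$ converges weakly to $Y$ in $\mathbf W$. Moreover $h$ has a unique maximiser, at which $a(\ell)=0.234$ to three decimal places.
\end{theorem}
\begin{proof}
See Section~\ref{proof:F}.
\end{proof}

The uniqueness hypothesis is kept in Theorem~\ref{theo:F} to match \cite{DLMR}. The next statement, on which neither theorem of this note depends, shows that it never has to be checked.

\begin{proposition}
\label{prop:unique}
Under \textbf F, any two weak solutions of \eqref{eq:langevin} have the same law.
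\end{proposition}
\begin{proof}
See Section~\ref{proof:unique}.
\end{proof}

\begin{example}[Bayesian Lasso]
If $\pi\propto\rme^{-V}$ on $\R$ with $V$ locally absolutely continuous, then \textbf F holds with $\Vdot=V'$ as soon as $I<\infty$. For $V(x)=U(x)+\lambda|x|$ with $U$ continuously differentiable, the diffusion limit therefore holds whenever $\norm{U'}_{\pi,2}<\infty$.
\end{example}

\section{Target density differentiable in $\mathrm L^p$ mean}
\label{sec:G}

Let $\I\subset\R$ be an open interval, possibly $\R$ itself, and let $\pi\propto\rme^{-V}\1_\I$ with $V:\I\to\R$ measurable. The following is assumption \textbf{G1} of \cite{DLMR}.

\begin{assumptionG}
There are a measurable function $\Vdot:\I\to\R$ and constants $r>1$, $p>4$, $\beta>1$, $\gamma\ge6$, $C>0$ such that, for all $\theta\in\R$, with $\I_\theta=\{x\in\I:\ x+r\theta\in\I,\ x+(1-r)\theta\in\I\}$,
\begin{enumerate}[label=(\roman*)]
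\item $\Vert\{V(\cdot+\theta)-V(\cdot)\}\1_{\I_\theta}-\theta\Vdot\Vert_{\pi,p}\le C|\theta|^\beta$;
\item $\Vert\Vdot\Vert_{\pi,6}<\infty$;
\item $\int_\R\1_{\I^c}(x+\theta)\pi(x)\,\rmd x\le C|\theta|^\gamma$.
\end{enumerate}
\end{assumptionG}

For $x\in\I_\theta$, the point $x+\theta$ lies between $x$ and $x+r\theta$, hence in $\I$, so that (i) makes sense. When $\I=\R$, condition (iii) is empty and \textbf{G1} reduces to assumption \textbf{H1} of \cite{DLMR}. We extend $\Vdot$ by $0$ outside $\I$; any other Borel extension would do.

\begin{lemma}
\label{lem:GF}
\textbf{G1} implies \textbf F, with the same function $\Vdot$.
\end{lemma}
\begin{proof}
See Section~\ref{sec:proofsG}.
\end{proof}

\begin{theorem}
\label{theo:G}
Suppose that \textbf{G1} holds, with $\I=\R$ or not. Then $\PP[\A^d_1]\to a(\ell)$. If \eqref{eq:langevin} has a unique weak solution $Y$, then $Y^d$ converges weakly to $Y$ in $\mathbf W$. The function $h$ has a unique maximiser, at which $a(\ell)=0.234$ to three decimal places.
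\end{theorem}
\begin{proof}
Combine Lemma~\ref{lem:GF}, Proposition~\ref{prop:moments} and Theorem~\ref{theo:F}.
\end{proof}

Theorem~\ref{theo:G} contains Theorems 2--5 of \cite{DLMR}. The diffusion limits there also assume that $\Vdot$ is locally bounded and almost everywhere continuous (\textbf{H2} and \textbf{G2}), which is not needed here.

\begin{example}[Gamma and Beta distributions]
Let $\pi(x)\propto x^{a_1-1}\exp(-x^{a_2})$ on $(0,\infty)$, with $a_2>0$. Near $0$, $\xi(x)=O(x^{(a_1-1)/2})$ and $\xi'(x)=O(x^{(a_1-3)/2})$, so \textbf F holds for $a_1>2$. In the same way \textbf F holds for $\pi(x)\propto x^{a_1-1}(1-x)^{a_2-1}$ on $(0,1)$ when $a_1,a_2>2$. Theorem~\ref{theo:F} and Proposition~\ref{prop:unique} give the diffusion limit in both cases. The corresponding threshold in \cite{DLMR} is $6$.
\end{example}

\section{Proofs of Section~\ref{sec:F}}
\label{sec:proofsF}

Throughout this section $h=h(\ell)$, and $C$ denotes constants which do not depend on $d$.

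\subsection{Proof of Proposition~\ref{prop:ratio}}
\label{proof:ratio}

For $f\in\Hone(\R)$ and $c\in\R$, we have $\{f(\cdot+c\theta)-f\}/\theta=c\int_0^1f'(\cdot+cs\theta)\,\rmd s$. Since translations are continuous in $\Lt$, it follows that
\begin{equation}
\label{eq:translation}
\norm{\frac{f(\cdot+c\theta)-f}{\theta}}_{\Lt}\le|c|\norm{f'}_{\Lt}\,,\qquad
\frac{f(\cdot+c\theta)-f}{\theta}\xrightarrow[\theta\to0]{}cf'\quad\text{in }\Lt\,.
\end{equation}
Let $\rho=\sqrt{\varphi_1}$, so that $\rho\in\Hone(\R)$ and $\rho'(z)=-z\rho(z)/2$. The functions
\[
u_\theta(x,z)=\xi(x+\theta z)\rho(z)\,,\qquad w_\theta(x,z)=\xi(x)\rho\big(z+\theta\Vdot(x)\big)
\]
are nonnegative unit vectors of $\Lt(\R^2)$, and $u_0=w_0$. Apply \eqref{eq:translation} to $\xi$ with $c=z$, and to $\rho$ with $c=\Vdot(x)$. Then integrate in the other variable by dominated convergence, using that $z^2\rho(z)^2$ and $\Vdot(x)^2\xi(x)^2$ are integrable. This gives, in $\Lt(\R^2)$,
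\[
\frac{u_\theta-u_0}{\theta}\to z\,\xi'(x)\rho(z)\,,\qquad
\frac{w_\theta-w_0}{\theta}\to\Vdot(x)\xi(x)\rho'(z)\,.
\]
By \textbf F the two limits coincide, so $\norm{u_\theta-w_\theta}_{\Lt}=o(\theta)$. Inner products multiply under tensor products, whence
\[
\norm{u_\varepsilon^{\otimes d}-w_\varepsilon^{\otimes d}}_{\Lt}^2
=2-2\left(1-\tfrac12\norm{u_\varepsilon-w_\varepsilon}^2_{\Lt}\right)^d
\le d\norm{u_\varepsilon-w_\varepsilon}_{\Lt}^2\to0\,,
\]
because $d\varepsilon^2=\ell^2$. Finally, $(X,Z)$ has density $(u_0^{\otimes d})^2$, and at the point $(X,Z)$,
\[
\alpha^d=1\wedge\big(u_\varepsilon^{\otimes d}/u_0^{\otimes d}\big)^2\,,\qquad
\ta^d=1\wedge\big(w_\varepsilon^{\otimes d}/u_0^{\otimes d}\big)^2\,.
\]
As $s\mapsto1\wedge s^2$ is $2$-Lipschitz, $\Vert\alpha^d-\ta^d\Vert_2\le2\Vert u_\varepsilon^{\otimes d}-w_\varepsilon^{\otimes d}\Vert_{\Lt}\to0$. \qed

\subsection{Proof of Proposition~\ref{prop:moments}}
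\label{proof:moments}

\begin{lemma}
\label{lem:bessel}
Let $F$ be a bounded function of $(X,Z)$ which is invariant under permutations of the pairs $(X_i,Z_i)$. If $\E[\psi(Z_1)]=0$ and $\E[\psi(Z_1)^2]=1$, then
\[
\sqrt d\,\big\Vert\E[\psi(Z_1)F\mid X]\big\Vert_2\le\norm F_2\,.
\]
\end{lemma}
\begin{proof}
Given $X$, the variables $\psi(Z_1),\dots,\psi(Z_d)$ are orthonormal. By Bessel's inequality,
\[
\sum_{i=1}^d\E[\psi(Z_i)F\mid X]^2\le\E[F^2\mid X]\,.
\]
The $d$ terms on the left have the same law, by symmetry. Take expectations.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
Fix $X$, and hence $m$. The function $z\mapsto\varphi_d(z)\wedge\varphi_d(z+m)$ is symmetric about the point $-m/2$, which is therefore its barycentre. If $m\neq0$, half of its mass lies in the half-space $\{\langle z,m\rangle\le-|m|^2/2\}$, where it equals $\varphi_d$. Its total mass is thus $a_d=2\Phi(-|m|/2)$, and this is also true if $m=0$. In other words,
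\begin{equation}
\label{eq:gauss}
\E[\ta^d\mid X]=a_d\,,\qquad \E[Z_1\ta^d\mid X]=-\tfrac12\varepsilon\Vdot(X_1)\,a_d\,.
\end{equation}
Take for $X$ the first $d$ terms of an i.i.d.\ sequence. By the law of large numbers, $|m|^2=\ell^2d^{-1}\sum_{i=1}^d\Vdot(X_i)^2\to\ell^2I$ almost surely. By dominated convergence, $a_d\to a(\ell)$ and $\Vdot(X_1)a_d\to\Vdot(X_1)a(\ell)$ in $\Lt$.

From \eqref{eq:gauss},
\begin{align*}
\PP[\A_1^d]&=\E[a_d]+\E[\alpha^d-\ta^d]\,,\\
b_d(X)&=-\tfrac12\ell^2\Vdot(X_1)\,a_d+\ell\sqrt d\;\E[Z_1(\alpha^d-\ta^d)\mid X]\,,\\
v_d(X)&=\ell^2a_d+\ell^2\,\E[\alpha^d-\ta^d\mid X]+\ell^2\,\E[(Z_1^2-1)\alpha^d\mid X]\,.
\end{align*}
In each line the first term converges to the announced limit. Lemma~\ref{lem:bessel} with $\psi(z)=z$ and $F=\alpha^d-\ta^d$ bounds the $\Lt$ norm of the last term of $b_d(X)$ by $\ell\Vert\alpha^d-\ta^d\Vert_2$. With $\psi(z)=(z^2-1)/\sqrt2$ and $F=\alpha^d$, it bounds the $\Lt$ norm of the last term of $v_d(X)$ by $\ell^2\sqrt{2/d}$. All the remaining terms therefore vanish in the limit, by Proposition~\ref{prop:ratio}.
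\end{proof}

\subsection{Proof of Proposition~\ref{prop:limit}}
\label{proof:limit}

We use three textbook results.
\begin{itemize}
\item Burkholder's inequality \cite[Theorem 2.10]{HH}: for martingale differences $\eta_k$, $\norm{\sum_k\eta_k}_4^2\le C\norm{\sum_k\eta_k^2}_2$ with a universal constant $C$.
\item Kolmogorov's criterion \cite[Problem 2.4.11]{KS}: continuous processes $N^d$ started at $0$ are tight if $\E|N^d_t-N^d_s|^q\le C|t-s|^2$ for some $q>0$ and all $d,s,t$.
\item L\'evy's theorem \cite[Theorem 3.3.16]{KS}: if $B$ is continuous, $B_0=0$, and $B_t$ and $B_t^2-t$ are martingales in a filtration, then $B$ is a Brownian motion in that filtration.
\end{itemize}

\paragraph{Tightness.}
Let $0\le s<t$. By stationarity and Proposition~\ref{prop:moments},
\[
\E(K^d_t-K^d_s)^2\le(t-s)^2\norm{b_d(X)}_2^2\le C(t-s)^2\,.
\]
Next, $M^d_t-M^d_s=\sum_kc_kD^d_k$, where $c_k\in[0,1]$ is the length of $[ds,dt]\cap[k-1,k]$. Since $\sum_kc_k=d(t-s)$ and $\Vert D_k^d\Vert_4\le2\varepsilon\norm{Z_1}_4$, Burkholder's and Minkowski's inequalities give
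\begin{equation}
\label{eq:L4}
\Vert M^d_t-M^d_s\Vert_4^2\le C\sum_kc_k^2\Vert D^d_k\Vert_4^2\le C(t-s)\,.
\end{equation}
Hence $(K^d)$ and $(M^d)$ are tight. So is $(Y^d)$, by \eqref{eq:decomp} and $Y_0^d\sim\pi$.

Consider a subsequence along which $(Y^d,K^d,M^d)$ converges in law to $(Y,K,M)$. Then $Y=Y_0+K+M$. The estimates \eqref{eq:drift} and \eqref{eq:mart} below only involve the law of $(Y^d,K^d,M^d)$. When passing to the limit in them we may thus assume, by Skorokhod's representation, that the convergence holds almost surely in $\mathbf W^3$.

\paragraph{The drift.}
For each $u$, $Y_u$ is the limit of $Y^d_{\floor{du}/d}\sim\pi$, so $Y_u\sim\pi$. In particular $\E\int_0^t|\Vdot(Y_u)|\,\rmd u<\infty$. Let $f:\R\to\R$ be bounded and continuous. By stationarity of the chain,
\begin{equation}
\label{eq:drift}
\E\left|K^d_t+\frac h2\int_0^tf\big(Y^d_{\floor{du}/d}\big)\,\rmd u\right|
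\le t\,\Big\Vert b_d(X)+\frac h2\Vdot(X_1)\Big\Vert_1+\frac{th}2\Vert f-\Vdot\Vert_{\pi,1}\,.
\end{equation}
Let $d\to\infty$, using Fatou's lemma and Proposition~\ref{prop:moments}. Then replace $f(Y_u)$ by $\Vdot(Y_u)$, which costs another $(th/2)\Vert f-\Vdot\Vert_{\pi,1}$ since $Y_u\sim\pi$. We obtain
\[
\E\left|K_t+\frac h2\int_0^t\Vdot(Y_u)\,\rmd u\right|\le th\,\Vert f-\Vdot\Vert_{\pi,1}\,.
\]
Bounded continuous functions are dense in $\mathrm L^1(\pi)$, so the left side is zero. By continuity, almost surely $K_t=-(h/2)\int_0^t\Vdot(Y_u)\,\rmd u$ for all $t$.

\paragraph{The noise.}
Let $0\le s<t$, and let $G$ be a continuous function of a pair of paths on $[0,s]$, with $|G|\le1$. Then $G^d=G(Y^d,M^d)$ is $\F^d_{\ceil{ds}}$-measurable. Put $s_d=\ceil{ds}/d$, $t_d=\ceil{dt}/d$ and
\[
\Delta^d=M^d_{t_d}-M^d_{s_d}=\sum_{k=\ceil{ds}+1}^{\ceil{dt}}D^d_k\,.
\]
The $D^d_k$ are martingale differences with $\E[(D^d_k)^2\mid\F^d_{k-1}]=v_d(X^d_{k-1})/d-b_d(X^d_{k-1})^2/d^2$. Therefore $\E[G^d\Delta^d]=0$, and by stationarity
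\begin{equation}
\label{eq:mart}
\Big|\E\Big[G^d\big\{(\Delta^d)^2-h(t_d-s_d)\big\}\Big]\Big|
\le(t_d-s_d)\Big(\norm{v_d(X)-h}_1+d^{-1}\norm{b_d(X)}_2^2\Big)\,,
\end{equation}
which tends to $0$ by Proposition~\ref{prop:moments}. By \eqref{eq:L4}, the variables $(\Delta^d)^2$ are uniformly integrable, so in the limit
\[
\E\big[G(Y,M)(M_t-M_s)\big]=0\,,\qquad
\E\big[G(Y,M)\{(M_t-M_s)^2-h(t-s)\}\big]=0\,.
\]
Thus $M_t$ and $M_t^2-ht$ are martingales in the filtration generated by $(Y,M)$. By L\'evy's theorem, $B=M/\sqrt h$ is a Brownian motion in this filtration, and the identity $Y=Y_0+K+M$ is \eqref{eq:langevin}. \qed

\subsection{Proof of Theorem~\ref{theo:F}}
\label{proof:F}

By Proposition~\ref{prop:limit} and uniqueness, the laws of the $Y^d$ are tight and have a single limit point, the law of $Y$. This proves the convergence.

The optimisation is that of \cite{RGG}. With $u=\ell\sqrt I/2$ we have $h(\ell)=8u^2\Phi(-u)/I$. The derivative in $u$ has the sign of
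\[
\frac{2\Phi(-u)}{\varphi_1(u)}-u=2\int_0^\infty\rme^{-us-s^2/2}\,\rmd s-u\,,
\]
which decreases strictly from a positive value to $-\infty$. Its only zero $u_\star$ is the unique maximiser. Evaluation gives $1.190<u_\star<1.191$, so that $0.2336<2\Phi(-u_\star)<0.2341$. \qed

\subsection{Proof of Proposition~\ref{prop:unique}}
\label{proof:unique}

This is the classical removal of the drift by a scale function \cite[Section 5.5]{KS}. Take the continuous version of $\xi$, which is bounded, and $\pi=\xi^2$. Let $Y$ be a weak solution. Almost surely $Y_0$ lies in one of the countably many components of $\{\xi>0\}$, so we may condition on $Y_0\in J$ for one such interval $J$.

Let $S$ be a primitive of $1/\pi$ on $J$. At a finite endpoint $e$ of $J$ we have $\xi(e)=0$, so $\pi(x)\le|x-e|\norm{\xi'}_{\Lt}^2$ by the Cauchy--Schwarz inequality. Together with the boundedness of $\pi$, this shows that $S$ is a $C^1$ diffeomorphism from $J$ onto $\R$. Moreover $S'$ is locally absolutely continuous and $S''=\Vdot S'$ almost everywhere. It\^o's formula holds for such functions \cite[Problem 3.7.3]{KS}, and $Y$ spends no time in Lebesgue-null sets by the occupation time formula. Hence
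\[
\rmd S(Y_t)=\sqrt h\,S'(Y_t)\,\rmd B_t
\]
before the exit time $\tau$ of $Y$ from $J$. On $\{\tau<\infty\}$, $S(Y_t)$ would tend to $+\infty$ or $-\infty$ as $t\uparrow\tau$, which is impossible for a time-changed Brownian motion. So $\tau=\infty$, and $N=S(Y)$ solves $\rmd N_t=\sigma(N_t)\,\rmd B_t$ with $\sigma=\sqrt h\,S'\circ S^{-1}$. When $\sigma$ is continuous and positive, as here, the initial law determines the law of $N$, by the Engelbert--Schmidt theorem \cite[Theorem 5.5.7]{KS}. It therefore determines the law of $Y=S^{-1}(N)$. \qed

\section{Proofs of Section~\ref{sec:G}}
\label{sec:proofsG}

Only Lemma~\ref{lem:GF} remains. We use the difference quotient criterion \cite[Proposition 8.5]{Brezis}: a function $f\in\Lt(\R)$ with $\norm{f(\cdot+\theta)-f}_{\Lt}\le C|\theta|$ for all $\theta$ belongs to $\Hone(\R)$. It is enough to check this bound for $|\theta|\le1$.

\begin{proof}[Proof of Lemma~\ref{lem:GF}]
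For $0<|\theta|\le1$, set $Q_\theta=\theta^{-1}\{V(\cdot+\theta)-V(\cdot)\}\1_{\I_\theta}$. By \textbf{G1}(i)--(ii), $Q_\theta$ is bounded in $\Lt(\pi)$ and converges to $\Vdot$ in $\Lt(\pi)$ as $\theta\to0$. By \textbf{G1}(iii), $\pi(\I_\theta^c)\le C\theta^2$. For $x\in\I_\theta$,
\begin{equation}
\label{eq:quotient}
\xi(x+\theta)=\xi(x)\,\rme^{-\theta Q_\theta(x)/2}\,.
\end{equation}
Since $(1-\rme^{-y})_+\le|y|$, the positive part $(\xi(x)-\xi(x+\theta))_+$ is at most $\xi(x)|\theta Q_\theta(x)|/2$ on $\I_\theta$. Elsewhere it is at most $\xi(x)$. Hence
\[
R(\theta):=\int_\R\big(\xi(x)-\xi(x+\theta)\big)_+^2\,\rmd x
\le\tfrac14\theta^2\norm{Q_\theta}_{\pi,2}^2+\pi(\I_\theta^c)\le C\theta^2\,.
\]
A change of variable gives $\norm{\xi(\cdot+\theta)-\xi}_{\Lt}^2=R(\theta)+R(-\theta)$, so $\xi\in\Hone(\R)$.

To identify $\xi'$, use \eqref{eq:translation} to choose $\theta_n\to0$ such that $\{\xi(\cdot+\theta_n)-\xi\}/\theta_n\to\xi'$ almost everywhere on $\R$ and $Q_{\theta_n}\to\Vdot$ almost everywhere on $\I$. Each $x\in\I$ belongs to $\I_{\theta_n}$ for large $n$, so \eqref{eq:quotient} gives $\xi'=-\Vdot\xi/2$ almost everywhere on $\I$. Outside the closure of $\I$, both sides vanish almost everywhere.
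\end{proof}

\end{document}
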